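\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Facets of cut polytopes from forests\\
and tightness of $\I_{mmnn}$ Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
Avis and Ito determined which of their inequalities $I(G,H)$, where $H$ is a
matching, are facets of the cut polytope, and deduced that the $\I_{mm22}$
Bell inequalities are tight. We strengthen both results. We define
inequalities $I_s(G,H)$ for any forest $H$ and any integer $s\ge1$, and
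characterize the facets among them. We then construct many-outcome Bell
inequalities $I(\W)$ from systems of boxes, and compute the exact codimension
of the faces they support. This proves the general conjecture of Collins and
Gisin: the $\I_{mmnn}$ Bell inequality, with $m$ settings and $n$ outcomes, is
tight for all $m,n\ge2$. It also shows that the local polytope with $m$
settings and $n$ outcomes has at least $2^{(1/4-o(1))D}$ inequivalent facets,
where $D$ is its dimension. The exponent is optimal up to a factor
$O(\log D)$.
\end{quote}

\section{Introduction}

The facets of the cut polytope $\CutP_N$ have been listed only for small $N$,
and much of what is known for general $N$ concerns explicit classes of
inequalities~\cite{DL}. Avis and Ito~\cite{AI} found a class $I(G,H)$ which
contains, up to switching, the Grishukhin facet of $\CutP_7$. Here $H$ is a
matching, and $G$ becomes a complete graph when the edges of $H$ are
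contracted. Their main theorem decides when $I(G,H)$ is a facet.

Their application was to quantum theory. Suppose that two distant parties each
choose one of $m$ measurement settings and observe one of $n$ outcomes. The
correlations with a classical explanation form the \emph{local polytope}
$\Loc(m,n)$, whose facets are the \emph{tight Bell inequalities}. Collins and
Gisin~\cite{CG} constructed an inequality $\I_{mmnn}$ valid for $\Loc(m,n)$
and conjectured that it is tight in general. Two infinite cases are known. For
$m=2$ it is a form of the CGLMP inequality~\cite{CGLMP}, which
Masanes~\cite{Mas} proved tight. For $n=2$, Avis and Ito derived tightness from
their theorem by triangular elimination~\cite{AIIS}. For $m,n\ge3$, the only
cases we have found in the literature are those checked by computer
in~\cite{CG}: $m=3$ with $n\le6$, $m=4$ with $n\le4$, and $m=5$ with $n=3$.
The route taken in~\cite{AI} relies on the identification of $\Loc(m,2)$ with
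the cut polytope of a graph, and so is specific to two outcomes.

We will first extend the theorem of Avis and Ito within the cut polytope. Our
inequality $I_s(G,H)$ allows $H$ to be any forest, and contracting $H$ may give
any of Padberg's clique inequalities~\cite{Pad}, where $I(G,H)$ gives only the
one with $s=1$. Obtaining facets by splitting nodes is an idea of Barahona and
Mahjoub~\cite{BM}, developed in~\cite{DDL} and used in~\cite{AI}. Our
contribution is a necessary and sufficient condition for the whole class. For
$s\ge2$ it involves an obstruction which node degrees do not detect.

The expression which $I_1(G,H)$ attaches to a star of $H$ has an analogue for
variables with many values. This leads to Bell inequalities $I(\W)$, for which
we will again give a necessary and sufficient condition to be a facet. The
class contains a family of facets found by Pironio~\cite{Pir14}. It also
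contains $\I_{mmnn}$, and checking the condition proves the conjecture of
Collins and Gisin for all $m,n\ge2$, without using the two known cases. As a
second application, we will show that the number of inequivalent facets of
$\Loc(m,n)$ is at least exponential in its dimension, however $m$ and $n$ grow.

Section~\ref{sect:prelim} fixes notation and recalls earlier results.
Sections~\ref{sect:forest} and~\ref{sect:box} treat $I_s(G,H)$ and $I(\W)$,
respectively. Section~\ref{sect:immnn} proves the tightness of $\I_{mmnn}$.
Section~\ref{sect:count} counts facets, with one verification left to the
appendix.

\section{Preliminaries}\label{sect:prelim}

We write $\ind{\cdot}$ for the indicator of a statement and $[a,b]$ for the set
of integers from $a$ to $b$. The \emph{slack} of a valid inequality is its
right hand side minus its left hand side, and its \emph{roots} are the vertices
where the slack is zero. We identify an affine function on a polytope with its
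restriction to the vertices. The codimension of the face supported by a valid
inequality is the dimension of the space of affine functions vanishing at all
its roots. Thus an inequality whose slack is not identically zero is a facet if
and only if every such function is a multiple of the slack.

\subsection{Cut polytopes}

\paragraph*{Definition}
Let $V=[1,N]$. For $S\subseteq V$ put $z_u=\ind{u\in S}$. The \emph{cut vector}
$\bm\delta(S)$ has coordinates $x_{u,N+1}=z_u$ and $x_{uv}=z_u+z_v-2z_uz_v$ for
distinct $u,v\in V$, and $\CutP_{N+1}$ is the convex hull of these $2^N$
vectors. We call $S$ a root when $\bm\delta(S)$ is one. The affine functions on
$\CutP_{N+1}$ are exactly the \emph{quadratic functions}
\[
 q(S)=q_0+\sum_u q_uz_u+\sum_{u<v}q_{uv}z_uz_v .
\]
As in~\cite{AI}, let $T(u,v;w)=x_{uv}-x_{uw}-x_{vw}$. At $\bm\delta(S)$ we have
$T(u,v;N+1)=-2z_uz_v$.

\paragraph*{Clique inequalities}
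Padberg's theorem that the clique inequalities are facets reads as follows in
this language.

\begin{thm}[\cite{Pad}]\label{thm:clique}
Let $1\le s\le k-2$. A quadratic function of $A\subseteq[1,k]$ which vanishes
whenever $|A|\in\{s,s+1\}$ is a multiple of $(|A|-s)(|A|-s-1)$.
\end{thm}

\subsection{Bell inequalities}

\paragraph*{Local polytopes}
Alice has settings $i\in[1,m]$ with finite outcome sets $\Omega_i$, and Bob has
settings $j\in[1,m']$ with outcome sets $[0,d_j]$. Every setting has at least
two outcomes. Put $\Omega=\prod_i\Omega_i$. A pair of strings
$\alpha\in\Omega$, $\beta\in\prod_j[0,d_j]$ defines the point with coordinates
\[
 p_{\A_i}(a)=\ind{\alpha_i=a},\quad p_{\B_j}(b)=\ind{\beta_j=b},\quad
 p_{\A_i\B_j}(a,b)=\ind{\alpha_i=a,\ \beta_j=b}.
\]
These points are the vertices of the local polytope. We denote it by
$\Loc(m,n)$ when $m'=m$ and all outcome sets are $[0,n-1]$. After the
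coordinates involving one fixed outcome are dropped, $\Loc(m,n)$ is a
full-dimensional 0/1 polytope of dimension
$D=(m(n-1)+1)^2-1$~\cite{CG,Pir05}. Two facets are \emph{equivalent} if they
differ by a relabelling of parties, settings and outcomes.

\paragraph*{Additive functions}
A function on $\Omega$ is \emph{additive} if it is a sum of functions of single
coordinates. The affine functions on the local polytope are exactly the
functions
\begin{equation}\label{eq:decomp}
 f(\alpha,\beta)=h(\alpha)+\sum_{j:\,\beta_j\ne0}h_{j\beta_j}(\alpha),
\end{equation}
where $h$ and the $h_{jb}$ $(b\in[1,d_j])$ are additive. Taking $\beta$ with at
most one nonzero entry shows that $f$ determines $h$ and all $h_{jb}$.
Zambrini Cruzeiro and Gisin~\cite{ZG} use this decomposition, with $d_j=1$, to
prove the tightness of inequalities which need many settings of Bob.

\paragraph*{$\I_{mmnn}$ Bell inequalities}
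The inequality $\I_{mmnn}$ for $\Loc(m,n)$ is
\begin{equation}\label{eq:immnn}
 -\sum_a p_{\A_1}(a)-\sum_{j=1}^m(m-j)\sum_b p_{\B_j}(b)
 +\sum_{i,j=1}^m\sum_{a,b}M^{ij}_{ab}\,p_{\A_i\B_j}(a,b)\le0,
\end{equation}
where $a$ and $b$ range over $[0,n-2]$ and
\[
 M^{ij}_{ab}=\begin{cases}
  \phantom{-}\ind{a+b\le n-2}&\text{if $i+j\le m$,}\\
  \phantom{-}\ind{a+b\ge n-2}&\text{if $i+j=m+1$,}\\
  -\ind{a+b\ge n-2}&\text{if $i+j=m+2$,}\\
  -\ind{a+b\ge n-2,\ b\ne n-2}&\text{if $i+j\ge m+3$.}
 \end{cases}
\]
The four cases are the blocks $X$, $Y$, $-Y$ and $-Z$ of~\cite{CG}. Setting
$n=2$ gives the $\I_{mm22}$ inequality.

\section{Inequality $I_s(G,H)$: A generalization of $I(G,H)$}\label{sect:forest}

Let $H=(V,F)$ be a forest whose components have node sets $V_1,\dots,V_k$. Let
$G=(V,E)$ have one edge $e_{ij}$ between $V_i$ and $V_j$ for each pair $i\ne j$,
and no other edges. For an integer $s\ge1$, the inequality $I_s(G,H)$ is
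\begin{equation}\label{eq:forest}
 \sum_{uv\in E}T(u,v;N+1)-s\sum_{uv\in F}T(u,v;N+1)
 +2s\sum_{u\in V}(1-\deg_Hu)\,x_{u,N+1}\le s(s+1).
\end{equation}
The inequality $I(G,H)$ of~\cite{AI} is the case where $s=1$ and all
$|V_i|\le2$.

For $A\subseteq[1,k]$ let $V_A=\bigcup_{i\in A}V_i$. For $X\subseteq V_i$ let
$\Gamma(X)$ be the set of $j\ne i$ such that $e_{ij}$ has an endpoint in $X$, so
that $|\Gamma(X)|=\sum_{u\in X}\deg_Gu$. Deleting an edge of $H$ inside $V_i$
divides $V_i$ into two sets $X$ and $\bar X=V_i\setminus X$, which we call
\emph{branches}. Every branch contains a leaf of $H$. Connectivity of node sets
always refers to $H$, and $E[S]$ and $F[S]$ are the sets of edges of $G$ and $H$
with both endpoints in $S$.

\begin{prop}\label{prop:valid-forest}
The inequality $I_s(G,H)$ is valid for $\CutP_{N+1}$. For $S\subseteq V$, put
$R_i=V_i\setminus S$ and $A=\{i\mid R_i=\emptyset\}$. Then $S$ is a root if and
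only if $|A|\in\{s,s+1\}$, every nonempty $R_i$ is connected, and $E[S]$
contains only the edges $e_{ij}$ with $i,j\in A$.
\end{prop}

\begin{proof}
Put $S_i=S\cap V_i$. The number of components of $R_i$ is
$c_i=|R_i|-|F[R_i]|$. Counting the edges of $H$ which meet $S_i$ in two ways
gives $\sum_{u\in S_i}\deg_Hu-|F[S_i]|=|V_i|-1-|F[R_i]|$. Hence
\begin{equation}\label{eq:tree}
 |F[S_i]|+\sum_{u\in S_i}(1-\deg_Hu)=1-c_i .
\end{equation}
Half of the slack at $S$ is therefore
$\binom{s+1}2-s\sum_i(1-c_i)+|E[S]|$, which equals
\[
 \frac{(|A|-s)(|A|-s-1)}2+s\sum_{i\notin A}(c_i-1)
 +\left(|E[S]|-\binom{|A|}2\right).
\]
The three terms are nonnegative, and they vanish exactly under the three stated
conditions.
\end{proof}

In particular, every root satisfies
\begin{equation}\label{eq:gamma}
 A\subseteq\Gamma(R_i)\quad\text{whenever $R_i\ne\emptyset$.}
\end{equation}

\begin{thm}\label{thm:forest}
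Let $k\ge3$. The inequality $I_s(G,H)$ is a facet of $\CutP_{N+1}$ if and only
if the following three conditions hold.
\begin{enumerate}[(i)]
\item $s\le k-2$.
\item $\deg_Gu\ge s+1$ if $\deg_Hu=1$, and $\deg_Gu\ge s$ if $\deg_Hu=2$.
\item If $i\ne j$, and $X\subset V_i$ and $Y\subset V_j$ are branches
containing no endpoint of $e_{ij}$, then one of the sets
\[
 \Gamma(\bar X)\cap\Gamma(\bar Y),\qquad\Gamma(X)\cap\Gamma(\bar Y),\qquad
 \Gamma(\bar X)\cap\Gamma(Y)
\]
has at least $s$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with necessity. The slack involves variables from all $k\ge3$
components. So whenever a condition fails, it is enough to find a nonzero
quadratic function which involves at most two components and vanishes at all
roots.

If (i) fails, at most one $R_i$ is nonempty at a root. We take
$(1-z_u)(1-z_v)$ with $u$ and $v$ in different components.

Suppose (ii) fails at a leaf $u\in V_i$, whose neighbor in $H$ is $u'$. A root
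with $u\notin S$ and $u'\in S$ has $R_i=\{u\}$. If $\deg_Gu<s$, this contradicts
\eqref{eq:gamma}, and we take $(1-z_u)z_{u'}$. If $\deg_Gu=s$, choose
$uv\in E$ and take $(z_{u'}-z_u)(z_{u'}-z_v)$. This function is nonzero in two
cases, and neither occurs at a root. If $u'\in S$ and $u,v\notin S$, then
\eqref{eq:gamma} gives $A=\Gamma(\{u\})$, which forces $v\in S$. If
$u'\notin S$ and $u,v\in S$, then $uv\in E[S]$ although $i\notin A$.

Suppose (ii) fails at a node $u\in V_i$ with exactly two neighbors $u',u''$ in
$H$. We take $(z_u-z_{u'})(z_u-z_{u''})$. Where it is nonzero, $R_i$ is
disconnected or equal to $\{u\}$, and \eqref{eq:gamma} excludes the latter at a
root.

Suppose (iii) fails for $X$ and $Y$, and let $uu'$ and $vv'$ be the edges of $H$
which define these branches. We take $(z_u-z_{u'})(z_v-z_{v'})$. If it is
nonzero at a root, then $R_i$ is a nonempty subset of $X$ or of $\bar X$, and
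$R_j$ is a nonempty subset of $Y$ or of $\bar Y$. As $e_{ij}\notin E[S]$, we
cannot have both $R_i\subseteq X$ and $R_j\subseteq Y$. By \eqref{eq:gamma},
one of the three sets in (iii) contains $A$, a contradiction.

We turn to sufficiency. Let $q$ be a quadratic function vanishing at all roots.
Apply Theorem~\ref{thm:clique} to the function $A\mapsto q(V_A)$. After
subtracting a multiple of the slack from $q$, we may assume that $q(V_A)=0$ for
all $A\subseteq[1,k]$, and we must show that $q=0$. For disjoint
$X,Y\subseteq V$ put $\mu(X,Y)=\sum_{u\in X,v\in Y}q_{uv}$, where
$q_{vu}=q_{uv}$. Since $q(\emptyset)=0$, we have
\[
 q(X\cup Y)=q(X)+q(Y)+\mu(X,Y).
\]
In particular $\mu(V_i,V_j)=0$ for $i\ne j$.

\medskip\noindent
Step 1: $q(X)=0$ and $\mu(X,V_j)=0$ for every branch $X\subset V_i$ and every
$j\ne i$.

The branch $\bar X$ contains a leaf, so $|\Gamma(\bar X)|\ge s+1$ by (ii). For
each $A\subseteq\Gamma(\bar X)$ of size $s$ or $s+1$, the set $X\cup V_A$ is a
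root, and so $q(X)+\sum_{j\in A}\mu(X,V_j)=0$. Comparing a set $A\ni j$ of size
$s+1$ with $A\setminus\{j\}$ gives $\mu(X,V_j)=0$ for all
$j\in\Gamma(\bar X)$, and then $q(X)=0$. For $j\in\Gamma(X)$, the same argument
gives $\mu(\bar X,V_j)=0$, whence $\mu(X,V_j)=\mu(V_i,V_j)=0$.

\medskip\noindent
Step 2: $q_{uv}=0$ for $u\in V_i$ and $v\in V_j$ with $i\ne j$.

Let $X\subset V_i$ and $Y\subset V_j$ be branches. We show that $\mu(X,Y)=0$.
By Step~1, replacing $X$ by $\bar X$ or $Y$ by $\bar Y$ only changes the sign of
$\mu(X,Y)$, so we may assume that neither contains an endpoint of $e_{ij}$. Let
$A$ consist of $s$ elements of one of the three sets in (iii). Then,
respectively, $X\cup Y\cup V_A$, $\bar X\cup Y\cup V_A$ or
$X\cup\bar Y\cup V_A$ is a root. By Step~1 the value of $q$ there is
$\pm\mu(X,Y)$, so $\mu(X,Y)=0$.

For each $u\in V_i$, the set $V_i\setminus\{u\}$ is a disjoint union of
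branches. Hence the incidence vectors of $V_i$ and its branches span
$\RR^{V_i}$, and likewise for $V_j$. The bilinear form with matrix
$(q_{uv})_{u\in V_i,v\in V_j}$ vanishes on these spanning sets, so it is zero.

\medskip\noindent
Step 3: $q$ vanishes on all subsets of $V_i$.

We may assume $|V_i|\ge2$. The function $g(R)=q(V_i\setminus R)$ is quadratic in
$R\subseteq V_i$, and $g(\emptyset)=0$. We prove by downward induction on $|R|$
that $g(R)=0$ for every nonempty connected $R$. If $R$ contains a node of degree
at most two in $H$, then by (ii) there is $A\subseteq\Gamma(R)$ of size $s$. The
set $(V_i\setminus R)\cup V_A$ is a root, and by Step~2 the value of $q$ there
is $g(R)$. This case includes $R=V_i$. Otherwise at least
$3|R|-2(|R|-1)\ge3$ edges of $H$ leave $R$. They end at distinct nodes, as $H$
is a forest. Let $Q$ consist of three of these nodes. Third differences of a
quadratic function vanish, so
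\[
 \sum_{Q'\subseteq Q}(-1)^{|Q'|}g(R\cup Q')=0 .
\]
The terms with $Q'\ne\emptyset$ are zero by induction, and thus $g(R)=0$.

Taking singletons for $R$ shows that the linear coefficients of $g$ are zero.
Taking the path from $u$ to $v$ shows, by induction on its length, that the
coefficient of the pair $uv$ is zero. Hence $g=0$.

\medskip
Steps 2 and 3 together give $q=0$.
\end{proof}

\begin{cor}\label{cor:s1}
Let $k\ge3$. The inequality $I_1(G,H)$ is a facet of $\CutP_{N+1}$ if and only
if $\deg_Gu+\deg_Hu\ge3$ for every node $u$ which is not isolated in $H$.
\end{cor}

\begin{proof}
Condition (i) holds and the stated condition is (ii). It implies (iii), because
$\Gamma(\bar X)$ then has an element other than $j$, which lies in $\Gamma(Y)$
or in $\Gamma(\bar Y)$.
\end{proof}

When $H$ is a matching, Corollary~\ref{cor:s1} is the theorem of Avis and Ito.
For an example outside their class, let $H$ consist of a path on three nodes
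and five isolated nodes, and let the nodes of the path have degrees $2,1,2$ in
$G$, in this order. Then $I_1(G,H)$ is a facet of $\CutP_9$.

Condition (iii) cannot be dropped in general. Let $s=2$, and let $H$ consist of
two edges $uu'$, $vv'$ and five isolated nodes. In $G$, join $u'$ to $v'$, and
join the five nodes to each other and to the pairs $\{u',v'\}$, $\{u,v'\}$,
$\{u',v\}$, $\{u,v\}$ and $\{u,v\}$, respectively. Then (i) and (ii) hold, but
for $X=\{u\}$ and $Y=\{v\}$ each set in (iii) has one element.

\section{Inequality $I(\W)$: A generalization of $\I_{mm22}$}\label{sect:box}

For a star with center $w$, the expression \eqref{eq:tree} equals
$z_w(1-\rho)$, where $\rho$ counts the other nodes of the star which are outside
$S$. We now replace the center by an outcome of Bob, and the other nodes by sets
of outcomes of Alice.

A \emph{box} is a set $W=W^1\times\dots\times W^m$ with
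$\emptyset\ne W^i\subseteq\Omega_i$. A \emph{box system} $\W$ consists of a
proper subset $O$ of $\Omega_1$, possibly empty, and a box $W_{jb}$ for each
$j\in[1,m']$ and $b\in[1,d_j]$, such that the sets
\[
 U_0=\{\alpha\in\Omega\mid\alpha_1\in O\},\qquad
 U_j=\bigcup_{b=1}^{d_j}W_{jb}\quad(1\le j\le m')
\]
are pairwise disjoint. Boxes with the same $j$ may overlap. Put
$U=U_0\cup\dots\cup U_{m'}$. The inequality $I(\W)$ is
\begin{equation}\label{eq:box}
 \sum_{a\in O}p_{\A_1}(a)+\sum_{j=1}^{m'}\sum_{b=1}^{d_j}
 \Bigl(p_{\B_j}(b)-\sum_{i=1}^m\sum_{a\notin W^i_{jb}}p_{\A_i\B_j}(a,b)\Bigr)
 \le1 .
\end{equation}
Let $\rho_{jb}(\alpha)$ be the number of $i$ with $\alpha_i\notin W^i_{jb}$. At
the vertex $(\alpha,\beta)$, the left hand side is
\begin{equation}\label{eq:box-value}
 \ind{\alpha\in U_0}+\sum_{j:\,\beta_j\ne0}\bigl(1-\rho_{j\beta_j}(\alpha)\bigr).
\end{equation}

\begin{prop}\label{prop:valid-box}
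The inequality $I(\W)$ is valid for the local polytope. A vertex
$(\alpha,\beta)$ is a root if and only if $\alpha\in U_l$ for some $l\in[0,m']$
and the following conditions hold.
\begin{enumerate}[(i)]
\item If $l\ne0$, then $\beta_l\ne0$ and $\alpha\in W_{l\beta_l}$.
\item For each $j\in[1,m']\setminus\{l\}$, either $\beta_j=0$ or
$\rho_{j\beta_j}(\alpha)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the first term of \eqref{eq:box-value} the index $0$. The term with index
$l$ is an integer not exceeding one, and it can equal one only if
$\alpha\in U_l$. By disjointness at most one term is positive. So the sum is at
most one, with equality exactly when one term is one and all others are zero.
\end{proof}

An \emph{exit} of the box $W_{jb}$ is a quadruple $(j,b,i,a)$ with
$a\in\Omega_i\setminus W^i_{jb}$. Its \emph{exit set} is
\[
 \Delta(j,b,i,a)=\{\alpha\in U\setminus U_j\mid
 \alpha_i=a,\ \alpha_r\in W^r_{jb}\text{ for all }r\ne i\}.
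\]
The exit is \emph{blocked} if this set is empty. Let $\Lambda(\W)$ be the space
of additive functions which vanish on $U_0$ and are constant on each exit set.
Every $W^1_{jb}$ is disjoint from $O$, so each exit set lies inside $U_0$ or is
disjoint from it. Hence $\Lambda(\W)$ contains the nonzero function
$\ind{\alpha_1\notin O}$. The \emph{exit graph} has node set
$\Omega_1\setminus O$, two nodes being adjacent if they are the first entries of
two strings in a common exit set.

\begin{thm}\label{thm:box}
The codimension of the face supported by $I(\W)$ is $\dim\Lambda(\W)$ plus the
number of blocked exits. If $O\ne\emptyset$, then $\dim\Lambda(\W)$ is the
number of components of the exit graph. In that case, $I(\W)$ is a facet if and
only if no exit is blocked and the exit graph is connected.
\end{thm}

\begin{proof}
We claim that a function $f$ of the form \eqref{eq:decomp} vanishes at all roots
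if and only if
\begin{enumerate}[(a)]
\item $h=0$ on $U_0$,
\item $h+h_{jb}=0$ on $W_{jb}$ for all $j$ and $b$, and
\item $h_{jb}=0$ on $\Delta(j,b,i,a)$ for every exit $(j,b,i,a)$.
\end{enumerate}
Suppose that $f$ vanishes at all roots. The roots with $\alpha\in U_0$ and
$\beta=0$ give (a). The roots with $\alpha\in W_{jb}$, $\beta_j=b$ and all other
entries of $\beta$ zero give (b). If $\alpha\in\Delta(j,b,i,a)$, then
$\alpha\in U_l$ for some $l\ne j$, so there is a root $(\alpha,\beta)$ with
$\beta_j=0$. Since $\rho_{jb}(\alpha)=1$, changing $\beta_j$ to $b$ gives another
root. The two values of $f$ differ by $h_{jb}(\alpha)$, which proves (c).

Conversely, assume (a)--(c), and let $(\alpha,\beta)$ be a root with
$\alpha\in U_l$. If $j\ne l$ and $\beta_j\ne0$, then $\alpha$ lies in an exit
set of $W_{j\beta_j}$ by Proposition~\ref{prop:valid-box}, so
$h_{j\beta_j}(\alpha)=0$. What remains of \eqref{eq:decomp} is zero by (a) or
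(b). The claim follows.

The additive functions vanishing on a box $W$ have as a basis the functions
$\ind{\alpha_i=a}$ with $a\notin W^i$. To see this, fix $w\in W$ and expand an
additive function in the basis formed by the constant $1$ and the
$\ind{\alpha_i=a}$ with $a\ne w_i$. Evaluating at $w$, and at the strings of $W$
which differ from $w$ in one entry, shows that the constant and the
coefficients with $a\in W^i$ must be zero.

Consequently (b) says that
\[
 h_{jb}(\alpha)=-h(\alpha)+\sum_i\sum_{a\notin W^i_{jb}}
 \lambda_{jbia}\ind{\alpha_i=a}
\]
for uniquely determined numbers $\lambda_{jbia}$, one for each exit. Condition
(c) now says that $h$ takes the constant value $\lambda_{jbia}$ on
$\Delta(j,b,i,a)$. So a solution of (a)--(c) is specified by an arbitrary
$h\in\Lambda(\W)$ and an arbitrary number $\lambda_{jbia}$ for each blocked
exit. This proves the formula for the codimension.

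If $O\ne\emptyset$, then $U_0$ is a box, and the additive functions vanishing on
it are the functions of $\alpha_1$ which vanish on $O$. Such a function lies in
$\Lambda(\W)$ exactly when it is constant on each component of the exit graph.
\end{proof}

For example, let $\Omega=\{0,1\}\times[1,m']$, $O=\{0\}$, $d_j=1$ and
$W_{j1}=\{(1,j)\}$. These boxes and $U_0$ partition $\Omega$, so no exit is
blocked, and the exit graph has one node. The resulting facets are those of
\cite[Theorem~4]{Pir14}. For $m'=2$ we obtain the CHSH inequality.

\section{Tightness of the $\I_{mmnn}$ Bell inequalities}\label{sect:immnn}

Let $m,n\ge2$ and $d=n-1$. To bring \eqref{eq:immnn} into the form
\eqref{eq:box}, we rename Alice's outcome $a$ as $a+1\bmod n$, Bob's outcome $b$
as $n-1-b$, and Bob's setting $j$ as $m+1-j$. The outcome absent from
\eqref{eq:immnn} is now $0$ for both parties. The conditions $a+b\le n-2$,
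$a+b\ge n-2$ and $b\ne n-2$ become $a\le b$, $a\ge b$ and $b\ne1$. The four
cases in the definition of $M^{ij}$ become $i<j$, $i=j$, $i=j+1$ and
$i\ge j+2$.

At a vertex $(\alpha,\beta)$, the first term of \eqref{eq:immnn} is now
$\ind{\alpha_1=0}-1$. Bob's setting $j$ contributes nothing if $\beta_j=0$. If
$\beta_j=b\ge1$, it contributes
\[
 -(j-1)+\sum_{i<j}\ind{1\le\alpha_i\le b}+\ind{\alpha_j\ge b}
 -\ind{\alpha_{j+1}\ge b}-\ind{b\ge2}\sum_{i\ge j+2}\ind{\alpha_i\ge b},
\]
where the term in $\alpha_{j+1}$ is omitted for $j=m$. This equals
$1-\rho_{jb}(\alpha)$ for the box with factors
\begin{equation}\label{eq:cg-box}
 W^i_{jb}=\begin{cases}
  [1,b]&\text{if $i<j$,}\\
  [b,d]&\text{if $i=j$,}\\
  [0,b-1]&\text{if $i=j+1$, or if $i\ge j+2$ and $b\ge2$,}\\
  [0,d]&\text{if $i\ge j+2$ and $b=1$.}
 \end{cases}
\end{equation}

These boxes and $O=\{0\}$ form a box system $\W$. Indeed, $0\notin W^1_{jb}$, so
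no box meets $U_0$. Suppose $\alpha\in W_{jb}\cap W_{lc}$ with $j<l$. Then
$1\le\alpha_{j+1}\le b-1$, so $b\ge2$, and we reach the contradiction
$\alpha_l<b\le\alpha_j\le c\le\alpha_l$. By \eqref{eq:box-value}, the relabelled
$\I_{mmnn}$ inequality is $I(\W)$.

\begin{cl}\label{cl:cg}
The box system \eqref{eq:cg-box} has no blocked exit, and its exit graph is
complete.
\end{cl}

\begin{proof}
We use two sufficient conditions for $\alpha\in U_l$.
\begin{enumerate}[(P1)]
\item $0\le l<m$, $\alpha_1=\dots=\alpha_l=1$ and $\alpha_{l+1}=0$. For $l\ge1$
this gives $\alpha\in W_{l1}$.
\item $\alpha_1,\dots,\alpha_l\ge1$, and $l$ is the last position at which
$\alpha$ attains its maximum. This gives $\alpha\in W_{l\alpha_l}$.
\end{enumerate}
Let $(j,b,i,a)$ be an exit. The string $(1,\dots,1,b,0,\dots,0)$, with $b$ in
position $j$, lies in $W_{jb}$. Let $\alpha$ be obtained from it by changing the
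$i$th entry to $a$. In each case below, we bring $\alpha$ into some $U_l$ with
$l\ne j$, changing other entries only within the factors of $W_{jb}$.

\medskip\noindent
Case 1: $a=0$. Then $i\le j$, and $\alpha\in U_{i-1}$ by (P1).

\medskip\noindent
Case 2: $a\ge1$ and $i<j$. Then $a>b$, and $\alpha\in U_i$ by (P2).

\medskip\noindent
Case 3: $a\ge1$ and $i>j$. Then $a\ge b$. Set $\alpha_r=1$ for $j<r<i$. If
there is such an $r$, then $i\ge j+2$ and $W^i_{jb}\ne[0,d]$, so $b\ge2$ and
$1\in W^r_{jb}$. Now $\alpha\in U_i$ by (P2).

\medskip\noindent
Case 4: $a\ge1$ and $i=j$. Then $1\le a<b$. If $j<m$, set $\alpha_{j+1}=a$,
which lies in $W^{j+1}_{jb}$. Then $\alpha\in U_{j+1}$ by (P2). If $j=m$, then
$j\ne1$, and we set $\alpha_1=b$, which lies in $W^1_{jb}$. Then $\alpha\in U_1$
by (P2).

\medskip
Thus no exit is blocked. Finally, for every $c\in[1,d]$ the string
$(c,0,\dots,0)$ lies in $W_{11}\subseteq U_1$, and hence in the exit set
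$\Delta(2,d,2,0)$. So any two nodes of the exit graph are adjacent.
\end{proof}

Claim~\ref{cl:cg} and Theorem~\ref{thm:box} prove the conjecture of Collins and
Gisin.

\begin{thm}\label{thm:immnn}
For all $m,n\ge2$, the $\I_{mmnn}$ inequality \eqref{eq:immnn} is a facet of
$\Loc(m,n)$.
\end{thm}

The assumption $m\ge2$ is needed when $n\ge3$, since for $m=1$ the exit
$(1,d,1,1)$ is blocked.

\section{Number of tight Bell inequalities}\label{sect:count}

We now construct many box systems for $\Loc(m,n)$, again with $m,n\ge2$,
$d=n-1$ and $O=\{0\}$. Let $P=([1,m]\times[1,d])\setminus\{(1,1)\}$, and divide
$P$ into \emph{parts} according to the first coordinate. An \emph{orientation}
chooses exactly one of the arcs $u\to v$ and $v\to u$ for each pair of nodes
$u,v\in P$ in different parts. It is \emph{good} if every node has an incoming
and an outgoing arc, and for every ordered pair of distinct nodes $u,u'$ in the
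same part there is a node $v$ with $u\to v\to u'$.

Let $\omega=(1,0,\dots,0)\in\Omega$. Given an orientation, put
$W_{11}=[1,d]\times\{0\}^{m-1}$, and for $(j,b)\in P$ put
\begin{equation}\label{eq:tour}
 W^j_{jb}=\{b\},\qquad
 W^i_{jb}=\{\omega_i\}\cup\{a\mid(j,b)\to(i,a)\}\quad(i\ne j).
\end{equation}
Appendix~\ref{apdx:tour} derives the next claim from Theorem~\ref{thm:box}.

\begin{cl}\label{cl:tour}
For every good orientation, these boxes form a box system $\W$, and $I(\W)$ is a
facet of $\Loc(m,n)$.
\end{cl}

\begin{thm}\label{thm:count}
Let $m,n\ge2$ and $D=\dim\Loc(m,n)$. The number of inequivalent facets of
$\Loc(m,n)$ is at least
\[
 2^{(1-o(1))\binom m2(n-1)^2}\ \ge\ 2^{(1/4-o(1))D},
\]
where $o(1)$ tends to zero as $D\to\infty$, uniformly in $m$ and $n$.
\end{thm}

\begin{proof}
Put $t=md$, so that $D=t^2+2t$ and $\binom m2d^2\ge t^2/4$. There are $2^e$
orientations, where $e=\binom m2d^2-(m-1)d$. Each node has at least
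$r=(m-1)d-1\ge t/2-1$ nodes outside its part. By the union bound, a uniformly
random orientation fails to be good with probability at most
$2t\,2^{-r}+t^2(3/4)^r=o(1)$.

Different good orientations give different facets. Indeed, the slack of $I(\W)$
equals one at $(\omega,0)$, so two proportional slacks are equal. By
\eqref{eq:box-value} the slack determines each $\rho_{jb}$, hence each box,
hence the orientation. So Claim~\ref{cl:tour} gives $(1-o(1))2^e$ facets. An
equivalence class has at most $2(m!)^2(n!)^{2m}=2^{O(t\log t)}$ members, and the
bound follows.
\end{proof}

A $D$-dimensional 0/1 polytope has $O((D-2)!)$ facets~\cite{FKR}, so the
exponent in Theorem~\ref{thm:count} is optimal up to a factor $O(\log D)$. For
$n=2$, a bound $2^{\Omega(m^2)}$ can already be read off from~\cite{AI}, by
taking for $H$ the matching $\{\A_i\B_i\}$ and for $G$ the edges $\A_i\B_j$ given
by the arcs of a tournament. We know of no earlier bound exponential in $D$ for
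growing $n$. For $m=2$, Bancal, Gisin and Pironio~\cite{BGP} answered a question
of Gill by finding nontrivial facets of $\Loc(2,4)$ which are not of CGLMP type.
Relabelling CGLMP inequalities and splitting their outcomes yields only
$2^{O(n\log n)}$ inequalities for $\Loc(2,n)$. By Theorem~\ref{thm:count}, these
are a vanishing fraction of its facets.

\appendix

\section{Proof of Claim~\ref{cl:tour}}\label{apdx:tour}

\begin{proof}
No factor $W^1_{jb}$ contains $0$, so no box meets $U_0$. For $j\ge2$, the boxes
$W_{11}$ and $W_{jb}$ have disjoint $j$th factors. Let $(j,b),(l,c)\in P$ with
$j\ne l$. Since $b\ne\omega_j$ and $c\ne\omega_l$, a common point of $W_{jb}$
and $W_{lc}$ would require arcs in both directions between the two nodes. Hence
$\W$ is a box system.

For $v=(i,a)\in P$, write $W_v=W_{ia}$, and let $\omega[v]$ be $\omega$ with its
$i$th entry changed to $a$. For nodes $u$ and $v$ in different parts, define
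$\omega[u,v]$ by making both changes. By \eqref{eq:tour}, $\omega[v]\in W_v$,
and $\omega[u,v]\in W_v$ if $v\to u$.

Consider an exit $(j,b,i,a)$. If $(i,a)=(1,0)$, take any string of $W_{jb}$ and
change its first entry to $0$. The result lies in $U_0$, and so in the exit set.
Any other exit of $W_{11}$ has $i\ge2$ and $v=(i,a)\in P$, and its exit set
contains $\omega[v]$. The remaining exits have $u=(j,b)\in P$ and are of three
kinds.
\begin{itemize}
\item $i\ne j$. Then $v=(i,a)\in P$ and $v\to u$, and the exit set contains
$\omega[u,v]$.
\item $i=j$ and $a=\omega_j$. Choose $v$ with $u\to v$. The exit set contains
$\omega[v]$.
\item $i=j$ and $u'=(j,a)\in P$. Choose $v$ with $u\to v\to u'$. The exit set
contains $\omega[u',v]$.
\end{itemize}
In each case the string lies in $W_v$, and $v$ is not in part $j$. So no exit is
blocked.

For $c\in[2,d]$, choose a node $(j,b)$ with $(j,b)\to(1,c)$, so that $j\ge2$.
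The strings $\omega$ and $(c,0,\dots,0)$ lie in $W_{11}$, and therefore both lie
in $\Delta(j,b,j,0)$. Thus $c$ is adjacent to $1$ in the exit graph, which is
therefore connected. By Theorem~\ref{thm:box}, $I(\W)$ is a facet.
\end{proof}

\end{document}
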